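\documentclass{epl}
\usepackage{amsmath}

\title{Exact barrier crossing rate of semiflexible polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Exact barrier crossing rate}
\institute{}

\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathsf{P}}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate at which a semiflexible polymer crosses the barrier of a piecewise harmonic double-well potential. Activation energy and prefactor are obtained explicitly for every driving force below the critical one. We prove that the resulting rate is asymptotically exact at low temperature, uniformly down to zero force and for long polymers. At zero force the activation energy is $1+e^{-\pi/2}$ times the energy of two kinks. An excess over two kink energies is shown to occur for every double well with harmonic minima. We also show that the driven kink is linearly stable at all forces and calculate its diffusion constant, which violates the Einstein relation.
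\end{abstract}

\section{Introduction}
Thermal escape from a metastable state is described by the theory of Kramers \cite{Kramers} and by Langer's extension to many degrees of freedom \cite{Langer}. An elastic string or a flexible polymer escapes by nucleating a kink-antikink pair \cite{BL,HMS,Sebastian}. The two kinks attract each other at all distances. As the driving force vanishes, the critical nucleus therefore grows without bound, its energy tends to twice the kink energy $E_k$, and the Kramers formula fails \cite{HMS}. Proofs of the Kramers formula are available for strings of fixed length in smooth potentials \cite{Barret,BG} and, more recently, for a general class of smooth gradient systems with nondegenerate saddles \cite{BDG}.

For semiflexible polymers the problem was posed by Kraikivski, Lipowsky and Kierfeld \cite{KLK,KLK2}. They found the kink energy, the kink width $w_k$ and the relation between kink velocity and force density $F$. They also gave an approximate nucleation rate with activation energy $2E_k(1-F/F_c)^2$, where $F_c$ is the critical force. In a study of point forces \cite{KLK3} they noticed that a barrier protects a kink pair against annihilation, and their equations contain the zero-force saddle with kink separation $\pi w_k/2$. Such effects of oscillating kink tails are familiar from other fourth-order equations \cite{PT}. Stationary shapes are easy to construct in this model, and we claim no novelty for them. The questions we address are which saddle controls the crossing among all paths, and what the rate is. The theorems of \cite{Barret,BG,BDG} do not answer them, because the potential has a cusp, the saddle has a translation mode, and the polymer is long.

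Our main results are as follows. Let $f=F/F_c$, and define $d\in(0,\pi/2]$, $g$ and $k>1$ by
\begin{equation}
e^{-d}\cos d=f,\qquad g=e^{-d}(\cos d+\sin d),\qquad
(1-g)k^3=1+e^{-kd}(\cos kd+\sin kd).
\label{dgk}
\end{equation}
(i) The lowest barrier over all crossing paths is $2E_k\,\Delta E$ with
\begin{equation}
\Delta E=1-2fd+e^{-d}(\sin d-\cos d).
\label{barrier}
\end{equation}
(ii) At low temperature $T$, a polymer of length $L$ with periodic boundary conditions crosses at the rate
\begin{equation}
\Gamma=\frac{jL\,[1+o(1)]}{1+e^{-2aFL/T}},\qquad
j=\frac{V_0}{\gamma w_k}\,\frac{(k^4-1)(1-g)}{2\pi}
\left(\frac{2E_k}{\pi gT}\right)^{1/2}e^{-2E_k\Delta E/T}.
\label{main}
\end{equation}
Here $2a$ is the distance between the wells, $V_0$ their curvature and $\gamma$ the damping constant. Eq.~(\ref{main}) holds uniformly down to $F=0$ and up to lengths $L/w_k=e^{o(E_k/T)}$. (iii) The zero-force barrier exceeds $2E_k$ for every double well with harmonic minima. (iv) The moving kink is linearly stable for all $F<F_c$, with a relaxation gap $V_0/\gamma$ that does not depend on $F$.

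\section{Model}
We use the model of \cite{KLK}. The transverse displacement $z(x)$ of a polymer with bending rigidity $\kappa$ has the energy
\begin{equation}
{\cal H}=\int dx\left[\frac\kappa2(\partial_x^2z)^2+V(z)\right],\qquad
V(z)=\frac{V_0}{2}(|z|-a)^2-Fz .
\end{equation}
It obeys $\gamma\partial_tz=-\delta{\cal H}/\delta z+\zeta$, where $\zeta$ is white noise of strength $2\gamma T$. The characteristic scales are $F_c=aV_0$, $w_k=(4\kappa/V_0)^{1/4}$ and $2E_k=V_0a^2w_k$. From now on we measure $x$ in units of $w_k$, time in units of $\gamma/V_0$ and energy in units of $2E_k$. We put $\ep=T/2E_k$, $h=1-f$ and $y=z/a+h$. The wells then lie at $y=0$ and $y=2$, and the cusp at $y=h$. Up to a constant,
\begin{equation}
{\cal H}[y]=\tfrac12\|y\|_A^2-\Phi[y],\qquad
\Phi[y]=2\int dx\,(y-h)_+ ,
\end{equation}
where $A=1+\partial_x^4/4$ and $\|y\|_A^2=\langle y,Ay\rangle$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|y\|_{C^1}=\sup(|y|+|y'|)\le C\|y\|_A$. The letters $c$ and $C$ denote positive constants independent of $\ep$ and $L$. Kinks are treated on the infinite line. For the rate we take period $L$, which excludes nucleation at the ends.

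The Green function of $A$ is $G(x)=\frac12e^{-|x|}(\cos x+\sin|x|)$. It has $G'=-e^{-x}\sin x$ for $x>0$, and $G(x)\le G(2\pi)<G(2)$ for $x\ge\pi$. Hence
\begin{equation}
G(\tau)-G(x)\ge c\,\min(x-\tau,1)^2\qquad\mbox{for }0\le\tau\le2,\ x\ge\tau .
\label{mono}
\end{equation}
As in neural field theory \cite{Amari}, we describe a configuration by the set on which it has crossed the threshold. For $0\le m(x)\le1$ let $y_m=2G*m$ and $E[m]=2h\int m-2\langle m,G*m\rangle$. Completing the square gives
\begin{equation}
{\cal H}[y]\le\tfrac12\|y\|_A^2-2\langle m,y-h\rangle=E[m]+\tfrac12\|y-y_m\|_A^2 .
\label{square}
\end{equation}
Equality holds if $m$ is the indicator of a set between $\{y>h\}$ and $\{y\ge h\}$.

\section{Static kinks}
Let $y_s$ and $E(s)$ belong to the indicator of $[-s/2,s/2]$. Using $2\int_0^sG=1-e^{-s}\cos s$, we find
\begin{equation}
E(s)=1-2fs+J(s),\qquad J(s)=e^{-s}(\sin s-\cos s).
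\label{pair}
\end{equation}
For period $L$ one has to add $J(L-s)+O(e^{-L})$. The derivative $E'(s)=2(e^{-s}\cos s-f)$ changes sign once on $[0,\pi/2]$, at $s=d$. Since $J$ is largest at $\pi/2$, the global maximum of $E(s)$ is $E(d)=\Delta E$.

The shape $y_d$ is the critical nucleus. It satisfies $y_d(\pm d/2)=2\int_0^dG=h$, with slopes $\mp p$, where $p=1-g$ and $g=2G(d)$. By (\ref{mono}), $y_d'(x)=2G(x+d/2)-2G(x-d/2)<0$ for $0<x\le d/2$. For $x>d/2$, (\ref{mono}) gives $y_d(x)=2\int_0^dG(\tau+x-d/2)\,d\tau<h$. Thus $y_d$ crosses the cusp exactly twice.

Because $G$ oscillates, a nucleus made of several pieces might be cheaper. We exclude this by a quantitative rearrangement argument of Riesz type. Let $m$ have mass $s\le2$, and let $X(t)$ be the point at which its cumulative mass reaches $t$. Then $u(t)=X(t)-t$ is nondecreasing, and (\ref{mono}) gives
\begin{align*}
E[m]-E(s)&=2\int_0^s\!\!\int_0^s dt\,dt'\,[G(t-t')-G(X(t)-X(t'))]\\
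&\ge c\int_0^s\!\!\int_0^s dt\,dt'\,\min(|u(t)-u(t')|,1)^2 .
\end{align*}
Moreover $y_m=2\int_0^sG(x-X(t))\,dt$, and $G$ and $G'$ are bounded and Lipschitz. Replacing $u(t)$ by the constant $u(t')$ and averaging over $t'$, we obtain
\begin{equation}
E[m]\ge E(s)+c\,\inf_{x_0}\|y_m-y_s(\cdot-x_0)\|_{C^1}^2 .
\label{riesz}
\end{equation}

Now take any path, continuous in $\|\cdot\|_A$, from $y=0$ to a configuration in which a length greater than $d$ has crossed. The conditions $|\{y>h\}|>d$ and $|\{y\ge h\}|<d$ are open and mutually exclusive, so somewhere on the path both fail. At that point (\ref{square}) is an equality for a set of measure $d$. By (\ref{riesz}), ${\cal H}\ge\Delta E$ there, with equality only for translates of $y_d$. Conversely, the path $s\mapsto y_s$ has ${\cal H}[y_s]\le E(s)\le\Delta E$. This proves (\ref{barrier}).

We have $\partial_f\Delta E=-2d$ and $h=2\int_0^dG<d$. Hence $\Delta E>(1-f)^2$ for all $f<1$, and the two agree to leading order as $f\to1$. At $f=0$ the nucleus has the finite size $d=\pi/2$, and $\Delta E=1+e^{-\pi/2}\approx1.208$.

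This excess is caused by bending elasticity and does not depend on the cusp. Let $V$ be continuous with $V(\pm a)=0$, $V>0$ elsewhere and $V''(a)>0$, and let $E_k$ be the infimum of the kink energies. A path from $z\equiv-a$ that reaches the other minimum contains a configuration with $\max z=a$. Cut it at the maximum, where the slope vanishes, and continue both halves by the constant $a$. This gives a kink and an antikink with $z\le a$. It suffices to show that such a kink costs at least $E_k+c$, and we may assume that it costs less than $2E_k$.

Put $w=a-z\ge0$. In suitable units the energy density at small $w$ is $w''^2+4w^2[1+o(1)]$. Let $x=0$ be the last point with $w=\delta$, and let $-\theta\le0$ be the slope there. Taylor's formula, $w(\delta^{2/3})\ge0$ and the bound on $\int w''^2$ give $\theta\le C\delta^{1/3}$. With $r=w''+2w'+2w$ we have the identity
\begin{equation}
\int_0^\infty(w''^2+4w^2)\,dx=2\theta^2-4\theta\delta+4\delta^2+\int_0^\infty r^2\,dx .
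\end{equation}
Integration by parts and $w\ge0$ yield
\[
\int_0^\pi r\,e^x\sin x\,dx=e^\pi w(\pi)+\delta\ge\delta,\qquad
\int_0^{\pi/2}r\,e^x\cos x\,dx=e^{\pi/2}w(\pi/2)+\theta-\delta\ge\theta-\delta .
\]
Therefore $\int r^2\ge c(\delta^2+\theta^2)$. Replace the tail by the solution of $r=0$ with the same value and slope at $x=0$. The anharmonic corrections to both tails are $o(\delta^2+\theta^2)$. For small fixed $\delta$ the replacement thus saves at least $c\delta^2$. The result is still a kink and costs at least $E_k$, which proves (iii).

\section{Moving kink}
Let $\xi=x-vt$ with $v>0$, and let $R_M(\xi)$ be the Green function of $M-v\partial_\xi+\partial_\xi^4/4$. For ${\rm Re}\,M>0$ the characteristic polynomial has two roots in each half-plane. We factorize it accordingly,
\[
K^4-4vK+4M=(K^2+\beta K+Q_+)(K^2-\beta K+Q_-),\qquad{\rm Re}\,\beta>0 .
\]
With $\sigma=4v/\beta^3$, comparison of coefficients gives $Q_\pm=\beta^2(1\pm\sigma)/2$ and $16M=\beta^4(1-\sigma^2)$. By partial fractions, the Laplace transform of $R_M$ on $\xi>0$ is
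\begin{equation}
R_M(0)\,\frac{K+\beta(1-\sigma/2)}{K^2+\beta K+Q_+},\qquad\mbox{with}\quad
R_M(0)=\frac{4\beta^3}{\beta^6+8v^2}.
\label{R0}
\end{equation}
The kink is $Y(\xi)=2\int_\xi^\infty R_1$. For $M=1$ we have $0<\sigma<1$, and the condition $Y(0)=h$ becomes $f=3\sigma/(2+\sigma^2)$. Solving for the velocity,
\begin{equation}
v=\frac{2\sigma}{(1-\sigma^2)^{3/4}},\qquad\sigma=\frac{4f}{3+\sqrt{9-8f^2}} .
\label{v}
\end{equation}
This is the explicit inverse of the force-velocity relation of \cite{KLK}. Near the critical force it gives $v\approx2[6(1-f)]^{-3/4}$, which corrects the exponent $-3/2$ stated there.

We must check that $Y$ crosses the cusp only once. As functions of $|\xi|$, both $Y$ ahead of the kink and $2-Y$ behind it are damped oscillators, with friction $\beta$, stiffness $Q_\pm$ and negative initial slope. The ratio of their initial kinetic and potential energies is $2(1\pm\sigma)/(2\mp\sigma)^2\le4$. Their amplitudes thus stay below $\sqrt5$ times the initial value. Any later maximum follows a minimum and is smaller by a factor $e^{-\pi/\sqrt{1\pm2\sigma}}\le e^{-\pi/\sqrt3}<1/\sqrt5$. So neither function returns to its initial value.

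A perturbation $\phi(\xi)e^{-\omega t}$ of the kink obeys
\[
(M-v\partial_\xi+\partial_\xi^4/4)\phi=\delta(\xi)\,\phi(0)/R_1(0),\qquad M=1-\omega .
\]
The continuous spectrum lies in ${\rm Re}\,\omega\ge1$. As for neural fields \cite{CO}, the eigenvalues with ${\rm Re}\,\omega<1$ solve a scalar equation, $R_M(0)=R_1(0)$. Let $\beta_1$ and $\sigma_1$ denote the values at $M=1$. By (\ref{R0}) the equation factorizes,
\begin{equation}
(\beta^3-\beta_1^3)(\beta^3\beta_1^3-8v^2)=0 .
\end{equation}
In either case $\beta^3$ is positive, and ${\rm Re}\,\beta>0$ forces $\beta$ to be real. The first factor gives the translation mode $\omega=0$, which is simple by (\ref{dR}) below. The second gives $\sigma=2/\sigma_1>1$, hence $M<0$, which is excluded. This proves (iv).

\section{Thermal noise and kink motion}
To first order in the noise, the kink displacement is obtained by projecting onto the zero mode of the adjoint operator \cite{MSE}. This mode is $R_1(-\xi)$. It differs from the translation mode $Y'=-2R_1(\xi)$, on which the noise was projected in \cite{KLK}, unless $v=0$. The diffusion constant is therefore
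\[
D_k=\frac{\ep\int R_1^2\,d\xi}{4\left[\int R_1(\xi)R_1(-\xi)\,d\xi\right]^2}.
\]
Multiplying the kink equation by $Y'$ gives the friction constant $\eta_k=4\int R_1^2=2f/v$. Differentiating (\ref{R0}) at $M=1$ gives
\begin{equation}
\int R_1(\xi)R_1(-\xi)\,d\xi=-\partial_MR_M(0)=\frac{192\,(2-\sigma^2)}{\beta^7(2+\sigma^2)^3}.
\label{dR}
\end{equation}
With $\beta^4=16/(1-\sigma^2)$ and $\sigma$ from (\ref{v}), we arrive at
\begin{equation}
D_k=\frac{\ep}{\eta_k}\left[\frac{(2+\sigma^2)^2}{2(1-\sigma^2)(2-\sigma^2)}\right]^2 .
\label{Dk}
\end{equation}
The Einstein relation $D_k=\ep/\eta_k$ holds only at $F=0$. The correction factor grows as $(1-f)^{-2}$ near the critical force.

\section{Thermally activated barrier crossing}
The equilibrium weight is $d\mu=e^{\Phi/\ep}d\PP$, where $\PP$ is the centred Gaussian measure with covariance $\ep A^{-1}$. Let $\Omega_-=\{y\le h/2\}$ and $\Omega_+=\{y\ge1+h/2\}$ be the sets in which the whole polymer lies in the initial and in the final well. The rate $\Gamma$ is the equilibrium number of transitions from $\Omega_-$ to $\Omega_+$ per time spent in $\Omega_-$. It is given by the Dirichlet principle \cite{BEGK,EV}, which we take as its definition:
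\begin{equation}
\Gamma=\inf_q\frac{{\cal D}[q]}{\mu(\Omega_-)},\qquad{\cal D}[q]=\ep\int\|\nabla q\|^2\,d\mu .
\label{cap}
\end{equation}
Here $\nabla q=\delta q/\delta y$, and the functionals $0\le q\le1$ satisfy $q=0$ on $\Omega_-$ and $q=1$ on $\Omega_+$. We prove (\ref{main}) in the limit
\begin{equation}
\ep\to0,\qquad L\ge2\ln(1/\ep),\qquad\ep\ln L\to0,
\label{limit}
\end{equation}
uniformly for $0\le f\le f_1<1$. In our units the claim concerns $j=(\lambda p/2\pi)(\pi g\ep)^{-1/2}e^{-\Delta E/\ep}$ with $\lambda=k^4-1$. Following the strategy of \cite{BEGK}, we derive matching upper and lower bounds on (\ref{cap}).

Periodization changes the energy of the nucleus by $O(e^{-L})=o(\ep)$ and its other parameters by $o(1)$, so we suppress it in the notation. Let $\varrho=(\ep\ln L)^{1/4}\to0$. Under $\PP$ the mean of $\|e\|_{C^1}$ is $O(\varrho^2)$. Hence $\PP(\|e\|_{C^1}\le\varrho)\to1$ and $\mu(\Omega_-)\to1$. The local norm $\|e\|_*=\sup_x\exp(-|x|/2)(|e|+|e'|)$ has mean $O(\sqrt\ep)$.

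Besides the Cameron-Martin formula for shifts of $\PP$, we use three standard facts \cite{Bogachev}. Fernique's theorem states that $\exp(c\|e\|_*^2/\ep)$ has bounded mean under any centred Gaussian measure for which $\|e\|_*$ has mean $O(\sqrt\ep)$. The Poincar\'e inequality is ${\rm Var}_\PP\,q\le\ep\int\|\nabla q\|^2d\PP$. Borell's inequality states that $\PP({\cal K})\ge1/2$ implies $\PP({\cal K}+\{\|y\|_A\le t\})\ge1-e^{-t^2/2\ep}$.

We begin with the weight near the nucleus. For small fixed $\delta_1$, let ${\cal N}$ consist of the configurations
\[
y=(y_d+e)(\cdot-x_0),\qquad\|e\|_{C^1}<\delta_1,\qquad e(-d/2)=e(d/2)=:b .
\]
The last condition fixes $x_0$ uniquely, because $y(x_0-d/2)-y(x_0+d/2)$ has derivative $2p+O(\|e\|_*)$ with respect to $x_0$. The set ${\cal N}$ contains all configurations within $C^1$ distance $c\delta_1$ of a translate of $y_d$. Each configuration in ${\cal N}$ crosses the cusp twice, and both crossing points are shifted outwards by $(b/p)[1+O(\|e\|_*)]$. Therefore
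\begin{equation}
\Phi[y_d+e]=\Phi[y_d]+2\int_{-d/2}^{d/2}e\,dx+\frac{2b^2}{p}+O(\|e\|_*^3).
\label{taylor}
\end{equation}

The Hessian is ${\cal L}=A-(2/p)[\delta(x-d/2)+\delta(x+d/2)]$. On even functions it is a rank-one perturbation of $A$ and has at most one negative eigenvalue $-\lambda$. The Green function of $A+\lambda$ is $k^{-3}G(kx)$. The normalized eigenfunction is thus $\psi\propto G(k(x-d/2))+G(k(x+d/2))$, with $\psi_0=\psi(d/2)>0$, and the eigenvalue condition is the last equation in (\ref{dgk}). It has exactly one root $k>1$, since
\[
k^{-3}[1+2G(kd)]=\frac1\pi\int dt\,\frac{1+\cos td}{k^4+t^4/4}
\]
decreases from $1+g>p$ to zero. Under $\PP$, the even part of $e$ at $d/2$ has variance $\ep(1+g)/4$. On even functions we therefore have
\begin{equation}
\det(A^{-1}{\cal L})=1-\frac{1+g}{p}=-\frac{2g}{p}.
\label{det}
\end{equation}

Let $\alpha=\langle\psi,e\rangle$. Let $\nu$ be the Gaussian probability measure obtained by conditioning $\PP$ on $e(-d/2)=e(d/2)$ and reweighting with $\exp[(2b^2/p-\lambda\alpha^2)/\ep]$. The conditioning affects only the odd part of $e$. The term $\lambda\alpha^2$ reverses the sign of the negative eigenvalue, as in \cite{BDG}, so by (\ref{det}) the reweighting factor has mean $(p/2g)^{1/2}$. Under $\nu$, the amplitude $\alpha$ has variance $\ep/\lambda$ and is independent of $e_\perp=e-\alpha\psi$. Inverting the rank-one perturbation gives
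\begin{equation}
{\rm Var}_\nu(b-\alpha\psi_0)=\ep\left[\frac{\psi_0^2}{\lambda}-\frac{p(1+g)}{8g}\right]<\frac{\ep\psi_0^2}{\lambda}.
\label{var}
\end{equation}
The difference $e(-d/2)-e(d/2)$ has variance $\ep p$ under $\PP$. Exchanging it for $x_0$ produces the factor $[2p+O(\|e\|_*)](2\pi\ep p)^{-1/2}$. Together with (\ref{taylor}) and the Cameron-Martin formula, this gives on ${\cal N}$
\begin{equation}
d\mu=\frac{2\pi j}{\lambda}\,\Xi\,e^{\lambda\alpha^2/\ep}\,dx_0\,d\nu,\qquad
\Xi=[1+O(\|e\|_*)]\exp O(\|e\|_*^3/\ep).
\label{local}
\end{equation}

Next we show that the rest of the dividing surface is negligible. Let $m(x)$ be $0$ where $y-h\le-\ep/L$, be $1$ where $y-h\ge\ep/L$, and be linear in $y$ in between. The smoothed crossed length $\tilde s=\int m$ satisfies $\|\nabla\tilde s\|\le L^{3/2}/\ep=e^{o(1/\ep)}$, and $\Phi[y]\le2\langle m,y-h\rangle+2\ep$. We claim that for $\delta\ll\delta_1$ the band ${\cal B}=\{|\tilde s-d|\le2\delta\}$ obeys
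\begin{equation}
\mu({\cal B}\setminus{\cal N})\le e^{-(\Delta E+c)/\ep}.
\label{far}
\end{equation}
Let $\hat y$ minimize $\|\cdot\|_A$ among the functions with $\|y-\hat y\|_{C^1}\le\varrho$, and put $r=\|\hat y\|_A$. Borell's inequality gives $\PP(r>t)\le e^{-t^2/2\ep}$. On ${\cal B}$, eq.~(\ref{square}) yields
\[
\Phi[y]\le\tfrac12r^2-E[m]-\tfrac12\|\hat y-y_m\|_A^2+o(1).
\]
Eq.~(\ref{riesz}) applies up to $o(1)$, because we can cut the period in the middle of an arc of length $\sqrt L$ that carries mass $O(L^{-1/2})$. Outside ${\cal N}$, either $\|\hat y-y_m\|_A\ge c\delta_1$, or $y_m$ is at $C^1$ distance at least $c\delta_1$ from all translates of $y_d$. Since $E(\tilde s)\ge\Delta E-C\delta^2$, both cases give $\Phi\le r^2/2-\Delta E-c$. For fixed $r_0$, the mean of $e^{r^2/2\ep}$ over $r\le r_0$ is at most $1+r_0^2/2\ep$. The region $r>r_0$ is negligible for large $r_0$, because also $\Phi\le Cr+o(1)$ on ${\cal B}$. This proves (\ref{far}).

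For the upper bound we need a version of $\alpha$ that is defined everywhere. The autocorrelation of $y_d$ has a unique, nondegenerate maximum at the origin. For large fixed $N$ the same is true of the even function $y_d*(Ny_d+\psi)$. Define
\[
\tilde\alpha=\max_{x_1}\langle y,(Ny_d+\psi)(\cdot-x_1)\rangle-\max_{x_1}\langle y,Ny_d(\cdot-x_1)\rangle-\langle y_d,\psi\rangle ,
\]
truncated to $[-1,1]$. This functional has a bounded gradient. For $\delta_1$ small enough, both maximizers on ${\cal N}$ are $x_0+O(\|e\|_*)$. Hence $\tilde\alpha=\alpha+O(\|e\|_*^2)$ and $\|\nabla\tilde\alpha\|=1+O(\|e\|_*)$ there. Our trial functional is
\[
q=\chi(\Theta),\qquad\Theta=\tilde\alpha+(2/\delta)\,{\rm sgn}(\tilde s-d)\,(|\tilde s-d|-\delta)_+ ,
\]
where $\chi$ rises from $0$ at $-1$ to $1$ at $+1$ with $\chi'(t)\propto e^{-\lambda t^2/2\ep}$, and is constant outside. Then $q$ is admissible and $\nabla q=0$ outside ${\cal B}$. By (\ref{local}) and (\ref{far}),
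\[
{\cal D}[q]\le[1+o(1)]\,jL\int_{{\cal N}\cap{\cal B}}W\,\|\nabla\Theta\|^2\,d\nu+o(jL),\qquad W=\Xi\,e^{\lambda(\alpha^2-\Theta^2)/\ep}.
\]

The weight $W$ is bounded in $L^{1+c}(\nu)$. To see this, note that on ${\cal N}$ the second term of $\Theta$ is zero or has the sign of $b$. If $\alpha b\ge0$, it follows that $W\le C\exp(C\delta_1\|e\|_*^2/\ep)$, and Fernique's theorem applies. If $\alpha b<0$, there is an additional factor of at most $e^{\lambda\alpha^2/\ep}$. But then $|b-\alpha\psi_0|\ge\psi_0|\alpha|$, and by the strict inequality (\ref{var}) this factor has a bounded moment of some order above one on that set. H\"older's inequality combines the two factors for small $\delta_1$.

The zone $|\tilde s-d|>\delta$ requires $|b|\ge c\delta$ and has exponentially small $\nu$-probability. Its contribution vanishes, since $\|\nabla\Theta\|\le e^{o(1/\ep)}$. On the remainder, whose probability tends to one, $\|\nabla\Theta\|$ is bounded and $W\|\nabla\Theta\|^2\to1$ in probability. Thus
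\begin{equation}
{\cal D}[q]\le[1+o(1)]\,jL .
\label{upper}
\end{equation}

For the lower bound let $q$ be any admissible functional with ${\cal D}[q]\le2jL$, and fix a small $\alpha_0$. We restrict $e_\perp$ to $\|e_\perp\|_{C^1}\le\varrho$ and $\|e_\perp\|_*\le\ep^{2/5}$, an event whose probability tends to one. For $|\alpha|\le2\alpha_0$ we then have $\Xi\ge(1-C\alpha_0)\exp(-C\alpha_0\alpha^2/\ep)$. According to (\ref{local}), a line of fixed $x_0$ and $e_\perp$ carries the weight $j(2\pi/\lambda\ep)^{1/2}\,\Xi\,e^{\lambda\alpha^2/2\ep}d\alpha$. By the Cauchy-Schwarz inequality it contributes at least $(1-C\alpha_0)\,j$ times the squared change of $q$ between any two of its points.

Divide the period into cells of length $\ell\approx\sqrt\ep$. For each cell, let $\pi_\pm$ be the probability measure with $x_0$ uniform in the cell, $\pm\alpha$ uniform in $[\alpha_0,\alpha_0+\sqrt\ep]$, and $e_\perp$ drawn from $\nu$ with the above restriction. Jensen's inequality shows that the contribution of ${\cal N}$ satisfies
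\begin{equation}
{\cal D}_{\cal N}[q]\ge[1-C\alpha_0-o(1)]\,j\sum_{\rm cells}\ell\,[\pi_+(q)-\pi_-(q)]^2 .
\label{lower}
\end{equation}

It remains to connect $\pi_\pm$ to the wells. Put the origin at the centre of the cell and let $\bar q(s)=\int q(y_s+e)\,d\PP(e)$. By (\ref{square}) and the Cameron-Martin formula, $\mu$ dominates $e^{-E(s)/\ep}$ times the measure $\PP$ shifted by $y_s$. Since $\|\partial_sy_s\|\le C$, we obtain
\begin{equation}
{\rm Var}_\PP\,q(y_s+e)\le e^{E(s)/\ep}{\cal D}[q],\qquad
|\bar q'(s)|^2\le C\ep^{-1}e^{E(s)/\ep}{\cal D}[q].
\label{cheap}
\end{equation}
So $\bar q$ is constant up to $o(1)$ on every interval on which $E(s)\le\Delta E-c$. Also $\bar q(0)=o(1)$ and $\bar q(L)=1-o(1)$.

The shapes $\varphi_\pm=y_d\pm\alpha_0\psi$ exceed $h$ on intervals of lengths $s_-<d<s_+$. Their energies are ${\cal H}[\varphi_\pm]=\Delta E-\lambda\alpha_0^2/2+O(\alpha_0^3)\ge E(s_\pm)$. Under $\pi_\pm$ the deviation $\tilde e=y-\varphi_\pm$ satisfies $\sup|\tilde e|\le2\varrho$. For such deviations,
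\[
\mu(\varphi_\pm+d\tilde e)=e^{-({\cal H}[\varphi_\pm]+o(1))/\ep}\,\PP(d\tilde e).
\]
Comparison with (\ref{local}) shows that the law of $\tilde e$ has density at most $\exp(C\alpha_0^3/\ep)$ with respect to $\PP$.

Now move $\varphi$ along the straight segment from $\varphi_\pm$ to $y_{s_\pm}$. The right side of (\ref{square}) decreases along it, and $A(\varphi-y_{s_\pm})$ is a measure of bounded total variation. Hence $\mu(\varphi+d\tilde e)\ge e^{-({\cal H}[\varphi_\pm]+o(1))/\ep}\PP(d\tilde e)$ on the whole segment. Integrating $\nabla q$ along the segment and using the variance bound in (\ref{cheap}), we find
\[
\int_{\sup|\tilde e|\le2\varrho}|q(\varphi_\pm+\tilde e)-\bar q(s_\pm)|^2\,d\PP\le e^{-\lambda\alpha_0^2/3\ep}.
\]
For small $\alpha_0$ this outweighs the density bound, and so $\pi_\pm(q)=\bar q(s_\pm)+o(1)$.

To prove uniformity in $f$, it suffices to consider sequences along which $f$ converges. If the limit is positive, then $E(s)\le\Delta E-c$ on $[0,s_-]$ and on $[s_+,L]$. Thus $\pi_+(q)-\pi_-(q)\to1$, and (\ref{upper}) and (\ref{lower}) with $\alpha_0\to0$ give $\Gamma=[1+o(1)]jL$.

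If $f\to0$, the term $J(L-s)$ creates a second barrier near $s=L-\pi/2$, at which the pair annihilates. The symmetry ${\cal H}_f[2-y]={\cal H}_{-f}[y]-2fL$ maps it onto the nucleus for the force $-f$. Our estimates remain valid for small negative force, since they require only $d<2$. They therefore apply to the second barrier with $j$ replaced by
\[
j'=j(-f)\,e^{2fL/\ep}=j\exp\{2f[L+O(1)]/\ep+o(1)\}.
\]
Between the barriers $E(s)\le\Delta E-c$, so the two jumps of $\bar q$ add up to $1+o(1)$. The sum of the two bounds (\ref{lower}) is then asymptotically at least
\[
L\min_n\,[jn^2+j'(1-n)^2]=\frac{Ljj'}{j+j'} .
\]
The gradients of the two trial functionals have disjoint supports. Combining them with weights $n$ and $1-n$ gives the same value as an upper bound. Finally, $2fL/\ep$ equals $2aFL/T$ in physical units. This completes the proof of (\ref{main}).

At $F=0$ we obtain $\Gamma\approx jL/2$, with $g=e^{-\pi/2}$ and $\lambda\approx0.61$. Within the range (\ref{limit}), the prefactor of $j$ does not change its form at $F\sim T/aw_k$, in contrast to the crossover for strings \cite{HMS} that was assumed in \cite{KLK}. For $E_k=10\,T$, the exact zero-force barrier lowers the Boltzmann factor by about $60$ compared with a barrier $2E_k$. Near $F_c$ we have $p\approx h^2$ and $\lambda\approx2^{4/3}h^{-8/3}$. This eigenvalue agrees with \cite{KLK}, but the prefactor of $j$ diverges as $(1-f)^{-2/3}$ rather than as $(1-f)^{-1/3}$.

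\section{Conclusion}
We have obtained the activation energy (\ref{barrier}) and the crossing rate (\ref{main}) of a semiflexible polymer for all subcritical forces, and have shown that they are exact in the low-temperature limit (\ref{limit}). Bending rigidity keeps the critical nucleus finite at zero force, so that one Kramers formula covers weak and strong driving. The zero-force barrier exceeds $2E_k$ for all double wells with harmonic minima. The driven kink is linearly stable and has the velocity (\ref{v}) and, to leading order in the noise, the diffusion constant (\ref{Dk}).

In the kink-gas description of longer polymers \cite{BL,KLK}, eqs.~(\ref{main}) and (\ref{v}) make the mean velocity $2a(2vj)^{1/2}$ explicit, with activation energy $E_k\Delta E$. We have not derived that description from the Langevin equation. We also note that $1/\Gamma$ is the time spent in the initial well per crossing and does not include the duration of the crossing itself. Nucleation at free ends requires a separate calculation.

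\end{document}
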